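\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\md}{\,\mathrm{d}}
\newcommand{\dueto}[1]{\textup{\textbf{(#1) }}}
\newcommand{\pFq}[5]{{}_{#1}F_{#2}\left(\genfrac{}{}{0pt}{}{#3}{#4}\middle|{#5}\right)}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\begin{document}

\title{Densities of three-step uniform random walks by angle trisection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short elementary proof of the hypergeometric formula, due to Borwein,
Straub and Vignat, for the density of a three-step uniform random walk in any
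dimension. The density is an integral of a power of a sextic polynomial, and the
triple angle formula evaluates this integral. The functional equation for the
density comes from rescaling the variable of integration. The same method also
yields the generating function of the even moments.
\end{abstract}

\section{Introduction}

Let $R_n$ be the length of a sum of $n$ independent random vectors, each
uniformly distributed on the unit sphere of $\mathbb{R}^d$, where $d\ge2$. The
problem of finding the law of $R_n$ was raised by Pearson \cite{Pea05} for the
plane. Closed forms for short planar walks were developed in
\cite{bsw,bswz}, and Borwein, Straub and Vignat \cite{bsv} carried this theory
over to higher dimensions. Following them, we put
\begin{equation*}
  \nu=\frac d2-1
\end{equation*}
and write $p_n(\nu;x)$ for the density of $R_n$ and
$W_n(\nu;s)=\mathbb{E}[R_n^s]$ for its moments.

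Our subject is the evaluation \cite[Theorem~4.5]{bsv}
\begin{equation}\label{eq:main}
  \frac{p_3(\nu;x)}{x}
  =\frac{2\sqrt3}{\pi}\,\frac{3^{-3\nu}}{\binom{2\nu}{\nu}}\,
   \frac{x^{2\nu}(9-x^2)^{2\nu}}{3+x^2}\,
   \pFq21{\frac13,\frac23}{1+\nu}{\frac{x^2(9-x^2)^2}{(3+x^2)^3}},
\end{equation}
valid for $0\le x\le3$ in every dimension, together with its consequence
\cite[Corollary~4.6]{bsv} that $F(x):=p_3(\nu;x)/x$ obeys
\begin{equation}\label{eq:fe}
  F(x)=\left(\frac{1+x}{2}\right)^{6\nu-2}F\left(\frac{3-x}{1+x}\right).
\end{equation}
The latter is the result singled out in the introduction of \cite{bsv}, and we
regard the pair as the main theorem of that paper.

The only proof for all dimensions that we know of is the original one. It
begins with Bessel integrals for the densities and moments, which lead to a
binomial sum for $W_3(\nu;2k)$. Creative telescoping produces a recursion for
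this sum, Carlson's Theorem extends the recursion to complex $k$, and the Mellin
transform converts it into a differential equation for $p_3$. The right-hand
side of \eqref{eq:main} is then checked to solve the same equation. Finally, the
two solutions are matched on $(0,1)$ and on $(1,3)$ by separate asymptotic
analyses at $0$ and at $3$. The planar case \cite[\S3]{bswz} was likewise
established through a differential equation for $p_3$.

The proof below needs none of these steps. Its ingredients are the law of
cosines, the triple angle formula, one Taylor series and the beta integral. It
treats all dimensions and all $0<x<3$ at once, and it does not require
\eqref{eq:main} to be known in advance.

In Section~\ref{sec:basic}, we condition on $R_2$ to write $p_3$ as a single
integral. In Section~\ref{sec:den}, we evaluate this integral
(\S\ref{ssec:hyp}) and read off the functional equation (\S\ref{ssec:fe}), for
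which we also obtain a probabilistic interpretation, as asked for in
\cite{bsv}. Section~\ref{sec:mom} is not needed for \eqref{eq:main} or
\eqref{eq:fe}. It applies the same method to the generating function
\cite[Theorem~3.6]{bsv}, whose original proof relies on computer algebra.
Section~\ref{sec:conc} lists two questions.

Both of our lemmas are essentially known, and we prove them for completeness.
For $1\le x\le 3$, the integral of Lemma~\ref{lem:int} occurs in the proof of
\cite[Proposition~4.4]{bsv}, where it serves only to find the behaviour at
$x=3$. Its analogue for three-body phase space is \cite[(5.3)]{dd}. In that
setting, which corresponds to $x>3$, Tarasov \cite{tarasov} obtained the
hypergeometric functions in \eqref{eq:main} and \eqref{eq:gf} from a dimensional
recurrence and a differential equation; see also \cite[\S5]{kt}.
Lemma~\ref{lem:md} is a case of the Mehler--Dirichlet integral
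\cite[\S14.12]{DLMF}. For $\nu=0$, this lemma and the trisection of angles are
familiar from Ramanujan's theory of elliptic functions in signature three
\cite{bbg,shen,robinson}. What we add is the link between the two lemmas,
namely the identity \eqref{eq:square} and the substitution that it suggests.

\section{Preliminaries from probability}\label{sec:basic}

We fix the dimension and abbreviate
\begin{equation*}
  B:=\binom{2\nu}{\nu}=\frac{\Gamma(2\nu+1)}{\Gamma(\nu+1)^2},\qquad
  H(z):=\pFq21{\frac13,\frac23}{1+\nu}{z}
       =\sum_{k\ge0}\frac{(\frac13)_k(\frac23)_k}{(1+\nu)_k\,k!}\,z^k .
\end{equation*}
The symbol $u_+^{\alpha}$ stands for $u^\alpha$ if $u>0$, and for $0$ otherwise.
By the beta integral and the duplication formula, for integers $k\ge0$,
\begin{equation}\label{eq:beta}
  \int_{-1}^1\lambda^{2k}(1-\lambda^2)^{\nu-1/2}\md\lambda
  =\frac{\Gamma(k+\frac12)\Gamma(\nu+\frac12)}{\Gamma(k+\nu+1)}
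  =\frac{\pi B}{4^\nu}\,\frac{(\frac12)_k}{(1+\nu)_k}.
\end{equation}

\begin{lemma}\label{lem:int}\dueto{Integral for $p_3$}
For $0<x<3$,
\begin{equation}\label{eq:int}
  \frac{p_3(\nu;x)}{x}=\frac{4}{\pi^2B^2}\int_{I_x}Q_x(r)^{\nu-1/2}\md r,
\end{equation}
where $I_x$ is the interval $|1-x|<r<\min(2,1+x)$ and
\begin{equation}\label{eq:Q}
  Q_x(r):=\bigl(r^2-4\bigr)\bigl(r^2-(1+x)^2\bigr)\bigl(r^2-(1-x)^2\bigr).
\end{equation}
\end{lemma}

\begin{proof}
The angle $\theta$ between a step and any fixed direction has density
proportional to $\sin^{d-2}\theta$ on $(0,\pi)$. By \eqref{eq:beta} with $k=0$,
its cosine $\Lambda$ therefore has density
$\frac{4^\nu}{\pi B}(1-\lambda^2)_+^{\nu-1/2}$. Given $R_n=r>0$, the law of
cosines gives $R_{n+1}^2=1+r^2+2r\Lambda$, as in \cite{kingman}. If
$x^2=1+r^2+2r\lambda$, then $\mathrm{d}\lambda=(x/r)\md x$ and
\begin{equation}\label{eq:Delta}
  4r^2(1-\lambda^2)=\bigl((1+x)^2-r^2\bigr)\bigl(r^2-(1-x)^2\bigr)=:\Delta(r,x).
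\end{equation}
So the conditional density of $R_{n+1}$ at $x>0$ is
\begin{equation}\label{eq:step}
  \frac{2}{\pi B}\,x\,r^{-2\nu}\,\Delta(r,x)_+^{\nu-1/2}.
\end{equation}
In particular, since $R_1=1$ and $\Delta(1,r)=r^2(4-r^2)$,
\begin{equation}\label{eq:p2}
  p_2(\nu;r)=\frac{2}{\pi B}\,r^{2\nu}(4-r^2)_+^{\nu-1/2}.
\end{equation}
The joint density of $(R_2,R_3)$ is the product of \eqref{eq:step} and
\eqref{eq:p2}. The powers of $r$ cancel, and integration over $r$ gives
\eqref{eq:int}.
\end{proof}

\begin{example}\dueto{Three dimensions}
For $\nu=\frac12$, the integrand is $1$ and $B=4/\pi$. Thus
$p_3(\frac12;x)$ is $x/4$ times the length of $I_x$. This recovers the classical
values $x^2/2$ for $x\le1$ and $x(3-x)/4$ for $x\ge1$.
\end{example}

\section{Densities of $3$-step walks}\label{sec:den}

\subsection{The hypergeometric form}\label{ssec:hyp}

The parameters $\frac13$ and $\frac23$ enter through the following integral.

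\begin{lemma}\label{lem:md}\dueto{Mehler--Dirichlet integral}
For $0<z\le1$,
\begin{equation*}
  \int_{-\pi/2}^{\pi/2}(z-\sin^2\varphi)_+^{\nu-1/2}\cos\frac\varphi3\md\varphi
  =\pi B\left(\frac z4\right)^{\nu}H(z).
\end{equation*}
\end{lemma}

\begin{proof}
As a function of $t=\sin\varphi$, the quantity $f=3\sin(\varphi/3)$ is odd and
analytic for $|t|<1$, and it satisfies $(1-t^2)f''-tf'+f/9=0$. Writing
$f'(t)=\sum b_kt^{2k}$ and comparing coefficients, we find $b_0=1$ and
$(2k+1)(2k+2)b_{k+1}=\bigl((2k+1)^2-\frac19\bigr)b_k$. This proves the classical
expansion
\begin{equation*}
  \frac{\cos(\varphi/3)}{\cos\varphi}
  =\sum_{k\ge0}\frac{(\frac13)_k(\frac23)_k}{(\frac12)_k\,k!}\,\sin^{2k}\varphi,
  \qquad|\varphi|<\frac\pi2 .
\end{equation*}
Its terms are nonnegative, so we may integrate termwise. With
$\sin\varphi=\sqrt z\,\lambda$, the integral becomes
$z^\nu\sum_k b_kz^k\int_{-1}^1\lambda^{2k}(1-\lambda^2)^{\nu-1/2}\md\lambda$,
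and \eqref{eq:beta} gives the claim.
\end{proof}

At $x=0$ and $x=3$, the value of $p_3(\nu;x)/x$ is understood as a one-sided
limit. For $\nu=0$ and $x=1$, where the planar density is singular, both sides
of \eqref{eq:main} are $+\infty$. The argument covers this case too, because all
of its integrands are nonnegative.

\begin{theorem}\label{thm:main}\dueto{Hypergeometric form for $p_3$}
Formula \eqref{eq:main} holds for $\nu=0,\frac12,1,\frac32,\ldots$ and all
$x\in[0,3]$.
\end{theorem}

\begin{proof}
Let $0<x<3$ and set $\rho:=\sqrt{(3+x^2)/3}$. Multiplying out \eqref{eq:Q}
shows that $Q_x$ is a square minus a constant:
\begin{equation}\label{eq:square}
  Q_x(r)=r^2(3\rho^2-r^2)^2-4(1-x^2)^2 .
\end{equation}
We substitute
\begin{equation*}
  r=2\rho\sin\left(\frac\pi6+\frac\varphi3\right),\qquad|\varphi|<\frac\pi2 .
\end{equation*}
From $\sin3\theta=3\sin\theta-4\sin^3\theta$ we get
$r(3\rho^2-r^2)=2\rho^3\cos\varphi$, and therefore
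\begin{equation}\label{eq:z}
  Q_x(r)=4\rho^6(z-\sin^2\varphi),\qquad
  z:=1-\frac{(1-x^2)^2}{\rho^6}=\frac{x^2(9-x^2)^2}{(3+x^2)^3}.
\end{equation}
The two expressions for $z$ show that $0<z\le1$.

As $\varphi$ increases, $r$ increases from $0$ to $\sqrt{3+x^2}$. The latter
number lies between the roots $2$ and $1+x$ of $Q_x$, because
$(3+x^2)-4=x^2-1$ and $(1+x)^2-(3+x^2)=2(x-1)$ have the same sign. Hence, by
\eqref{eq:Q}, the part of this range on which $Q_x>0$ is exactly $I_x$. It
follows that
\begin{equation*}
  \int_{I_x}Q_x(r)^{\nu-1/2}\md r
  =\frac{2\rho}{3}(4\rho^6)^{\nu-1/2}
   \int_{-\pi/2}^{\pi/2}(z-\sin^2\varphi)_+^{\nu-1/2}
   \cos\left(\frac\pi6+\frac\varphi3\right)\md\varphi .
\end{equation*}
Averaging over $\pm\varphi$ replaces the last cosine by
$\frac{\sqrt3}{2}\cos\frac\varphi3$. Lemmas~\ref{lem:int} and~\ref{lem:md} now
give
\begin{equation*}
  \frac{p_3(\nu;x)}{x}
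  =\frac{4}{\pi^2B^2}\cdot\frac{\rho}{\sqrt3}(4\rho^6)^{\nu-1/2}
   \cdot\pi B\left(\frac z4\right)^\nu H(z)
  =\frac{2\sqrt3}{\pi B}\,\frac{(\rho^6z)^\nu}{3\rho^2}\,H(z).
\end{equation*}
Since $3\rho^2=3+x^2$ and $\rho^6z=x^2(9-x^2)^2/27$, this is \eqref{eq:main}.
The cases $x=0$ and $x=3$ follow on taking limits.
\end{proof}

\subsection{The functional equation}\label{ssec:fe}

The symmetry \eqref{eq:fe} is already visible in Lemma~\ref{lem:int}, before the
integral is evaluated.

\begin{corollary}\label{cor:fe}\dueto{Functional equation for $p_3$}
Equation \eqref{eq:fe} holds for $\nu=0,\frac12,1,\frac32,\ldots$ and all
$x\in[0,3]$.
\end{corollary}

\begin{proof}
For $0<x<3$, put $m=(1+x)/2$ and $y=(3-x)/(1+x)$. Then
\begin{equation*}
  m\cdot2=1+x,\qquad m(1+y)=2,\qquad m|1-y|=|1-x|.
\end{equation*}
Thus $Q_x(mr)=m^6Q_y(r)$ and $I_x=mI_y$. Replacing $r$ by $mr$ in
\eqref{eq:int} gives $F(x)=m^{6(\nu-1/2)+1}F(y)$, which is \eqref{eq:fe}. The
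endpoints again follow on taking limits.
\end{proof}

\begin{remark}\dueto{Probabilistic interpretation}
The proof compares the joint densities of $(R_2,R_3)$ pointwise. It thus shows
that $R_2$, conditioned on $R_3=x$, has the same law as $mR_2$, conditioned on
$R_3=y$ (for $0<x<3$ with $x\ne1$).

Geometrically, a walk with $R_3=x$ closes up to a quadrilateral with sides
$1,1,1,x$ and diagonal $R_2$. The \emph{Regge symmetry}, for which we refer to
\cite{ai}, keeps the diagonals of a quadrilateral and replaces each side $\ell$
by $\sigma-\ell$, where $\sigma$ is the semiperimeter. Here $\sigma=(3+x)/2$, so
the new sides are $m,m,m,my$. The involution $x\mapsto y$ is therefore the Regge
symmetry, followed by the rescaling that restores unit steps.
\end{remark}

\section{Moments of $3$-step walks}\label{sec:mom}

For $x>3$, we can instead integrate between the roots $-2$ and $2$ of $Q_x$.
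This gives \cite[Theorem~3.6]{bsv}.

\begin{theorem}\label{thm:gf}\dueto{Generating function for the even moments}
Let $\nu\ge0$ be an integer. There is a polynomial $q_\nu$ without constant term
such that, for $|t|<1/9$,
\begin{equation}\label{eq:gf}
  \sum_{k\ge0}W_3(\nu;2k)\,t^k
  =\frac{(-1)^\nu}{\binom{2\nu}{\nu}}\,\frac{(1-1/t)^{2\nu}}{1+3t}\,
   \pFq21{\frac13,\frac23}{1+\nu}{\frac{27t(1-t)^2}{(1+3t)^3}}-q_\nu(1/t),
\end{equation}
where the hypergeometric factor is continued analytically from $t=0$. In
particular, $q_\nu(1/t)$ is the principal part at $0$ of the first term on the
right.
\end{theorem}

\begin{proof}
By analytic continuation, it suffices to take $t=1/x^2$ with $x>3$. The
left-hand side is then $x^2\,\mathbb{E}[(x^2-R_3^2)^{-1}]$. For $u>1$, we have
\begin{equation}\label{eq:cauchy}
  \int_{-1}^1\frac{(1-\lambda^2)^{\nu-1/2}}{u-\lambda}\md\lambda
  =(-1)^\nu\pi(u^2-1)^{\nu-1/2}+P(u),
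\end{equation}
with $P$ a polynomial of degree less than $2\nu$. For $\nu=0$ this is an
elementary integral, with $P=0$. The general case follows because $u-\lambda$
divides $(1-\lambda^2)^\nu-(1-u^2)^\nu$.

Given $R_2=r$, we have $x^2-R_3^2=2r(u-\Lambda)$ with $u=(x^2-1-r^2)/(2r)>1$,
and $4r^2(u^2-1)=-\Delta(r,x)$ by \eqref{eq:Delta}. We average over $\Lambda$
using \eqref{eq:cauchy}, and then over $r$ using \eqref{eq:p2}. Since
$r^{2\nu-1}P(u)$ is a polynomial in $r$ and $x^2$, the result is
\begin{equation}\label{eq:stieltjes}
  \mathbb{E}\left[\frac1{x^2-R_3^2}\right]
  =\frac{(-1)^\nu}{\pi B^2}\int_{-2}^{2}\bigl(-Q_x(r)\bigr)^{\nu-1/2}\md r+S(x^2)
\end{equation}
for some polynomial $S$.

Define $\rho$ and $z$ as before, so that $0<z<1$, and substitute
$r=2\rho\sin(\varphi/3)$ with $|\varphi|<\pi/2$. By \eqref{eq:square},
$-Q_x(r)=4\rho^6(1-z-\sin^2\varphi)$. The variable $r$ ranges over
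$(-\rho,\rho)$, and $2<\rho<x-1$, so that $-Q_x(r)$ is positive there exactly
when $|r|<2$. By Lemma~\ref{lem:md}, the integral in \eqref{eq:stieltjes} equals
\begin{equation*}
  \frac{2\rho}3(4\rho^6)^{\nu-1/2}\,\pi B\left(\frac{1-z}4\right)^\nu H(1-z)
  =\pi B\,\frac{(1-x^2)^{2\nu}}{3+x^2}\,H(1-z).
\end{equation*}
As $1-z=27t(1-t)^2/(1+3t)^3$, multiplying \eqref{eq:stieltjes} by $x^2$ gives
\eqref{eq:gf} with $q_\nu(s)=-sS(s)$.
\end{proof}

\section{Conclusion}\label{sec:conc}

All three results come from the sextic $Q_x$. Its factored form \eqref{eq:Q}
gives the functional equation. Its form \eqref{eq:square} gives both the density
and the generating function, and shows why their hypergeometric arguments are
$z$ and $1-z$. We have not treated the results of \cite{bsv} on four and five
steps, and we end with two questions about the former case.
\begin{itemize}
  \item Can the ${}_3F_2$ evaluation of $p_4(0;x)$ in \cite{bswz} be obtained by
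  a change of variables in the double integral that results from
  \eqref{eq:step}?
  \item Does the argument of Section~\ref{sec:mom} lead to a compact generating
  function for $W_4(\nu;2k)$ in all even dimensions, as sought in
  \cite[\S5]{bsv}?
\end{itemize}

\end{document}
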